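\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}

\title{On the Determination of the Functions with an Algebraic Addition Theorem by Means of a Shortest Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

An analytic function $\phi$ is said to have an algebraic addition theorem when $\phi(u)$, $\phi(v)$ and $\phi(u+v)$ satisfy a polynomial equation with constant coefficients. \textsc{Weierstrass} based his Berlin course on elliptic functions on the theorem that such a function, even if it is many-valued, depends algebraically on $u$, on an exponential, or on a $\wp$-function. The hypothesis is local, and the main difficulty is to produce from it a single-valued function defined in the whole plane.

\textsc{Phragm\'en}\footnote{E. \textsc{Phragm\'en}, ``Sur un th\'eor\`eme concernant les fonctions elliptiques'', Acta Math. 7 (1885), 33--42; English translation, arXiv:1212.6121.} and \textsc{Koebe}\footnote{P. \textsc{Koebe}, ``\"Uber diejenigen analytischen Funktionen eines Arguments, welche ein algebraisches Additionstheorem besitzen, \dots'', in the Festschrift for H. A. Schwarz (1914); English translation, arXiv:1212.6119. For a survey of the classical proofs see M. B. \textsc{Villarino}, ``Algebraic addition theorems'', arXiv:1212.6471.} do this by continuing $\phi$ as a many-valued function over larger and larger discs. They then bound the number of branches by continuing along specially chosen paths among the singular points, and pass to symmetric functions of the branches. A second method goes back to \textsc{Schwarz} and has been developed, for any number of variables, by \textsc{Baro}, \textsc{de Vicente} and \textsc{Otero}.\footnote{E. \textsc{Baro}, J. \textsc{de Vicente} and M. \textsc{Otero}, ``An extension result for maps admitting an algebraic addition theorem'', arXiv:1704.08514. For the argument of \textsc{Schwarz} they refer to H. \textsc{Hancock}, \emph{Lectures on the Theory of Elliptic Functions}, Ch. XXI, Art. 389.} They adjoin translates of $\phi$ until the minimal polynomial of $\phi(u+v)$ depends on $u+v$ alone. From its coefficients they build a finitely generated field stable under small translations. A theorem of \textsc{Bochner} on separately rational functions gives this field a rational addition theorem, from which the continuation follows.

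In the present paper the single-valued function is obtained by linear algebra. We regard the addition theorem simply as an identity
$$\sum_{k=1}^n a_k(u)\,b_k(v)\,c_k(w)=0\qquad(u+v+w=0),$$
allow the factors to be any functions algebraic over the given one, and make $n$ as small as possible. Once the last term is normalized to $1$, each of the three sets of factors is the only solution of a linear system formed from the other two sets. The coefficients of this system exist in a disc of twice the radius, and so all the factors are meromorphic in the whole plane. There are no branches to count, no paths to choose, and no rational addition theorem to establish.

The argument makes no use of the equality of the three functions. It therefore gives at once the general form of the theorem, stated by \textsc{Koebe}:

\medskip
\emph{Let $\phi$, $\psi$, $\chi$ be nonconstant functions, holomorphic in discs about $u_0$, $v_0$, $u_0+v_0$ respectively. Suppose that a nonzero polynomial $F$ with complex coefficients satisfies}
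\begin{equation}\label{given}
F[\phi(u),\psi(v),\chi(u+v)]=0
\end{equation}
\emph{near $(u_0,v_0)$. Then there is a function $\theta(u)$ of one of the forms}
$$u,\qquad e^{\mu u},\qquad \wp(u|\omega,\omega')$$
\emph{such that $\phi$, $\psi$, $\chi$ are all algebraic over $\C(\theta)$. In particular, each of them continues over the whole finite plane, with finitely many branches and with no singularities other than poles and algebraic branch points.}
\medskip

The theorem of \textsc{Weierstrass} is the case in which $\phi$, $\psi$, $\chi$ are three elements of one analytic function. For a constant function that theorem is trivial. From the general statement constants must be excluded, since a constant $\phi$ satisfies an equation \eqref{given} whatever $\psi$ and $\chi$ may be.

Several of the ingredients are old. The doubling of the radius, the differential equation, and the periodicity argument of \S3 are due to \textsc{Weierstrass}. \textsc{Phragm\'en} enlarges the domain of one element by means of the other two, and the idea of minimizing an equation while $u+v$ is held fixed is that of \textsc{Schwarz}. Elimination by differentiation goes back to \textsc{Abel}, and identities of the above shape have been studied for their own sake.\footnote{V. M. \textsc{Buchstaber} and I. M. \textsc{Krichever}, ``Multidimensional vector addition theorems and the Riemann theta functions'', Internat. Math. Res. Notices 1996, no. 10; for three terms, H. W. \textsc{Braden} and V. M. \textsc{Buchstaber}, ``The general analytic solution of a functional equation of addition type'', arXiv:funct-an/9508002.} What is new, as far as I know, is the use of a shortest relation in \S2.

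The proof assumes only the elements of field theory and of the theory of functions, including the fact that the elliptic functions of a lattice form the field $\C(\wp,\wp')$, which is algebraic over $\C(\wp)$. It occupies three sections.

\medskip
\S 1 The field of functions algebraic over a given element.

\S 2 Proof that a shortest relation yields functions meromorphic in the whole plane.

\S 3 Passage to the functions $u$, $e^{\mu u}$ and $\wp(u|\omega,\omega')$.

\section{The field of functions algebraic over a given element.}

Take $F$ in \eqref{given} of the least possible total degree. Any two of $u$, $v$, $u+v$ vary independently, and the three functions are nonconstant, so $F$ involves all three of its variables. Its partial derivatives $F_1$, $F_2$, $F_3$ are thus nonzero polynomials of lower degree, and none of them satisfies \eqref{given}. After moving $(u_0,v_0)$ slightly we may suppose that none of them vanishes at $\bigl(\phi(u_0),\psi(v_0),\chi(u_0+v_0)\bigr)$. Put
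$$f(z)=\phi(u_0+z),\qquad g(z)=\psi(v_0+z),\qquad h(z)=\chi(u_0+v_0-z).$$
For small values of the variables the hypothesis now reads
\begin{equation}\label{sym}
F[f(u),g(v),h(w)]=0\qquad(u+v+w=0).
\end{equation}

Let $E$ be the field of those germs of meromorphic functions at $z=0$ which are algebraic over $\C(f)$. It has transcendence degree one over $\C$, and so it is algebraic over $\C(e)$ for every nonconstant $e\in E$.

Substitute $(u,v,w)=(\alpha z,\beta z,\gamma z)$ in \eqref{sym}, where $\alpha+\beta+\gamma=0$. If two of the germs $f(\alpha z)$, $g(\beta z)$, $h(\gamma z)$ lie in $E$, the third is a root of a polynomial over $E$. This polynomial is nonzero, because the corresponding $F_i$ does not vanish at $z=0$. Hence the third germ lies in $E$ too. We obtain in turn, from left to right, the following elements of $E$:
$$
\begin{array}{c|ccccc}
(\alpha,\beta,\gamma)&(1,-1,0)&(1,0,-1)&(0,1,-1)&(0,-1,1)&(-2,1,1)\\ \hline
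\text{element}&g(-z)&h(-z)&g(z)&h(z)&f(-2z)
\end{array}
$$
By the last entry, $f(z)$ is algebraic over $\C(f(-2z))$. Replacing $z$ by $-z/2$, we find that $f(-z/2)\in E$. For any $e\in E$ the germ $e(-z/2)$ is algebraic over $\C(f(-z/2))$, so it also belongs to $E$.

Next differentiate \eqref{sym} with $w$ held fixed. This gives $F_1\,f'(u)=F_2\,g'(v)$, and the substitution $(u,v,w)=(z,0,-z)$ shows that $f'\in E$. For any $e\in E$, differentiation of its minimal equation over $\C(f)$ expresses $e'$ rationally in $e$, $f$, $f'$. We have established:

\medskip
(A) \emph{The field $E$ contains $f$, $g$ and $h$. Together with $e(z)$ it contains $e'(z)$ and $e(-z/2)$.}

\section{Proof that a shortest relation yields functions meromorphic in the whole plane.}

By a \emph{relation of length $n$} we mean a sum
$$S=\sum_{k=1}^n a_k(u)\,b_k(v)\,c_k(w),\qquad a_k,b_k,c_k\in E,$$
which vanishes when $u+v+w=0$, but does not vanish identically when $u,v,w$ are independent. All identities are understood for small nonzero values of the variables.

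Relations exist. Indeed $F[f(u),g(v),h(w)]$, written out in monomials, is one, by \eqref{sym} and because $F\ne0$ and $f,g,h$ are nonconstant. Choose a relation $S$ of the least length $n$. None of its terms is zero, so after dividing by the last term we may suppose that
$$a_n=b_n=c_n=1.$$

Keep the $a_k$ and $b_k$ fixed, and consider the following conditions on unknowns $x_1,\dots,x_n\in E$:
\begin{equation}\label{lin}
x_n=1,\qquad \sum_{k=1}^n a_k(u)\,b_k(v)\,x_k(w)=0\quad\text{when }u+v+w=0.
\end{equation}
\emph{Their only solution is $x_k=c_k$.} For suppose there were another. Put $y_k=c_k-x_k$, so that $y_n=0$ and $y_j\neq0$ for some $j$. The sum
$$T=\sum_{k<n}a_k(u)\,b_k(v)\,y_k(w)$$
vanishes when $u+v+w=0$. It is too short to be a relation, so it vanishes identically. But then
$$S=S-\frac{c_j(w)}{y_j(w)}\,T=\sum_{k\ne j}a_k(u)\,b_k(v)\left(c_k(w)-\frac{c_j(w)}{y_j(w)}\,y_k(w)\right)$$
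is a relation of length $n-1$, which is impossible.

We now write \eqref{lin} as an ordinary linear system. Put $u=-w/2+t$ and $v=-w/2-t$, and for fixed small $w\neq 0$ expand in powers of $t$. By Taylor's theorem and the identity theorem, \eqref{lin} is equivalent to
\begin{equation}\label{system}
x_n=1,\qquad \sum_{k=1}^n p_{mk}\,x_k=0\quad(m=0,1,2,\dots),
\end{equation}
where
$$p_{mk}(w)=\sum_{i=0}^m(-1)^i\binom mi\,a_k^{(m-i)}(-w/2)\;b_k^{(i)}(-w/2).$$

For $R>0$ let $E_R$ be the subfield of $E$ consisting of the germs which extend meromorphically to the disc $|z|<R$. Suppose that all the $a_k,b_k,c_k$ lie in $E_R$, as they do when $R$ is small. By (A) and the last formula, all the $p_{mk}$ then lie in $E_{2R}$. Now a linear system in finitely many unknowns which is solvable in some field is also solvable in any subfield containing its coefficients: one keeps a maximal independent set of the equations and solves them by elimination. Hence \eqref{system} has a solution in $E_{2R}$. Since its only solution in $E$ is $x_k=c_k$, all the $c_k$ lie in $E_{2R}$.

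The definition of a relation and our normalization are symmetric in $u,v,w$. Therefore the $a_k$ and the $b_k$ also lie in $E_{2R}$. By repetition, all the factors lie in $E_{4R}$, in $E_{8R}$, and so on, and they are meromorphic in the whole plane. They are not all constant, since a constant is not a relation. Thus:

\medskip
(B) \emph{The field $E$ contains a nonconstant function $\Phi$ which is single-valued and meromorphic in the whole plane.}
\medskip

To illustrate the definition, here is a relation for each of the three cases of the theorem, the last in \textsc{Jacobi}'s notation:
$$u+v+w,\qquad e^{\mu u}e^{\mu v}e^{\mu w}-1,\qquad
\operatorname{cn}u\operatorname{cn}v-\operatorname{sn}u\operatorname{sn}v\operatorname{dn}w-\operatorname{cn}w .$$

\section{Passage to the functions $u$, $e^{\mu u}$ and $\wp(u|\omega,\omega')$.}

What remains is classical, and we give it in full. Let $\Phi$ be as in (B). By (A) its derivative lies in $E$, so
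$$P(\Phi,\Phi')=0$$
for an irreducible polynomial $P(X,Y)$, of some degree $d\geq1$ in $Y$. Call a number $c$ \emph{ordinary} if $P(c,Y)$ has exactly $d$ distinct roots. All but finitely many numbers are ordinary.

Suppose that $\Phi$ takes an ordinary value $c$ at $d+1$ points. At two of them, say $z_1$ and $z_2$, the derivative $\Phi'$ has the same value $c'$. Since $c'$ is a simple root of $P(c,Y)$, the equation $P=0$ is equivalent near $(c,c')$ to an equation $Y=H(X)$ with $H$ holomorphic. Both $\Phi(z_1+z)$ and $\Phi(z_2+z)$ solve the initial value problem $y'=H(y)$, $y(0)=c$. They therefore coincide, and $z_1-z_2$ is a period of $\Phi$. So \emph{$\Phi$ takes each ordinary value at no more than $d$ points, counted modulo its periods.}

The periods of $\Phi$ form a discrete subgroup of $\C$. If this is a lattice, with basis $2\omega,2\omega'$, then $\Phi$ is elliptic, and we put $\theta(z)=\wp(z|\omega,\omega')$. Otherwise the group is either zero or generated by one period $2\omega$, and we put respectively $\theta(z)=z$ or $\theta(z)=e^{\mu z}$ with $\mu=\pi i/\omega$. In these two cases $\Phi=\Psi(\theta)$, where $\Psi$ is meromorphic in $\C$ or in $\C\setminus\{0\}$ and takes each ordinary value at no more than $d$ points.

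Such a function $\Psi$ is rational. To see this, choose an ordinary value $c$ which is taken at the greatest number of points. Surround these points by disjoint discs whose closures lie in the domain of $\Psi$. Every value sufficiently near $c$ is ordinary, and by the open mapping theorem it is taken in each of the discs. By the choice of $c$ it is taken nowhere else. Hence $1/(\Psi-c)$ is bounded outside the discs, and its singularity at $\infty$, and in the second case that at $0$, is removable. Thus $\Psi$ is meromorphic on the sphere, that is, rational.

In all three cases $\Phi$ belongs to the corresponding field
$$W=\C(z),\qquad W=\C(e^{\mu z}),\qquad\text{or}\qquad W=\C(\wp,\wp').$$
Since $E$ is algebraic over $\C(\Phi)$, the germs $f,g,h$ are algebraic over $W$. Every substitution $z\mapsto\pm z+\text{const}$ carries $W$ onto itself, so the original functions $\phi,\psi,\chi$ are algebraic over $W$ as well. Finally, $W$ is algebraic over $\C(\theta)$. We conclude:

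\medskip
\emph{The functions $\phi$, $\psi$, $\chi$ are algebraic functions of the same $\theta(u)$, which is $u$, or $e^{\mu u}$, or $\wp(u|\omega,\omega')$.}
\medskip

Each of them is thus a root of a monic polynomial whose coefficients, being rational in $\theta$, are meromorphic in the whole plane. This equation continues the function to all finite values of the argument, with finitely many branches and with only poles and algebraic branch points as singularities. The theorem stated in the introduction is proved, and with it the theorem of \textsc{Weierstrass}.

\end{document}
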